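# A rook factorization theorem for orthogonal roots, and a Lehmer code for the 2025 orthogonal bases of $E_8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green and Xu showed that the level generating function of the 2025 positive orthogonal bases of $E_8$ is $[3][5][9][15]$, and that the generating functions of its 50 sum classes also factor into $q$-integers. We show that both facts are cases of one theorem: the generating function factors for the bases contained in any order ideal of the root poset, and the factors are read off from the roots of height greater than $h/2$. The proof is type-free. It also gives a product formula for the orthogonal sets of any size with a prescribed sum, in every simply laced root system. We then make the factorizations for bases bijective by constructing a Lehmer code compatible with all ideals. In particular, the poset of 2025 bases refines a product of chains of sizes $3,5,9,15$ and has a symmetric chain decomposition.

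## 1. Introduction

Let $\Phi$ be a finite simply laced root system with $\langle\alpha,\alpha\rangle=2$ for all roots, and let $\Phi^+$ be a positive system. Write
$$\gamma\prec\beta\quad\text{if}\quad \beta-\gamma\in\Phi^+ .$$
This relation is not transitive. On any set of roots it generates a partial order, which on $\Phi^+$ is the usual root order. An *ideal* is a lower order ideal. We write $[m]=(q^m-1)/(q-1)$. For a vector $d$ of nonnegative integers we write $|d|=\sum_i d_i$ and $\mathrm{Box}(d)=\prod_i\{0,\dots,d_i\}$.

A *frame* is a set of $\operatorname{rank}\Phi$ pairwise orthogonal positive roots. Let $\Omega$ be the set of frames. Following Green and Xu [GX2], the *Rothe diagram* and *level* of $R\in\Omega$ are
$$D(R)=\{\gamma\in\Phi^+: s_\beta\gamma\in\Phi^+\text{ for all }\beta\in R\},\qquad \rho(R)=|D(R)| .$$
Equivalently, $D(R)$ consists of the $\gamma\in\Phi^+\setminus R$ such that $\gamma\not\prec\beta$ for all $\beta\in R$.

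The Weyl group acts on $\Omega$, with negative images replaced by their negatives. The order $\le_Q$ is generated by the relations $R<_Q s\cdot R$, where $s$ is a reflection and $\rho(R)<\rho(s\cdot R)$. A *sum class* is the set of all frames with a given sum.

### Known results

In types $D_{2k}$, $E_7$ and $E_8$, Green and Xu [GX1, GX2] proved that $(\Omega,\rho)$ is a quasiparabolic set in the sense of Rains and Vazirani [RV]. They found factorizations of its level generating function, by computer in type $E_8$, and of the generating functions of a list of related examples. The main results of [GX3, Theorems 5.7 and 2.15] are computer-free proofs, in type $E_8$, of
$$\sum_{R\in\Omega}q^{\rho(R)}=[3][5][9][15] \tag{1}$$
and, for each of the 50 sum classes $X$ and a sequence $d$ attached to it,
$$\sum_{R\in X}q^{\rho(R)}=q^{|d|}\prod_{i=1}^4[d_i+1]. \tag{2}$$
Their proof splits $\Omega$ into 945 perfect matchings and 1080 labelled Fano planes. The factor $[15]$ appears only at the end, as $[7]+q^7[8]$. For the top sum class, which has 240 elements, Green [G] constructed a Lehmer code, that is, an order-preserving bijection from a product of chains.

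### New results

In Theorems A–C, $\Phi$ has type $D_{2k}$ $(k\ge2)$, $E_7$ or $E_8$, and Coxeter number $h$. For an ideal $I\subseteq\Phi^+$ put $\Omega(I)=\{R\in\Omega:R\subseteq I\}$.

**Theorem A.** *The set $\Omega(I)$ is nonempty if and only if $I$ contains every positive root of height at most $h/2$. In that case, let $n_j$ be the number of roots of height $h/2+j$ in $I$. Then $n_1\ge n_2\ge\cdots$, and if $d$ is the conjugate partition,*
$$\sum_{R\in\Omega(I)}q^{\rho(R)}=q^{|\Phi^+\setminus I|}\prod_i[d_i+1].$$

Let $h/2+\mu_1\ge\dots\ge h/2+\mu_\kappa$ be the exponents of $\Phi$ that exceed $h/2$. The number of positive roots of height $j$ equals the number of exponents that are at least $j$ [H, §3.20]. So $I=\Phi^+$ gives $d=\mu$. In type $E_8$ these exponents are $29,23,19,17$, and we obtain (1). As another example, the $E_8$ frames whose roots all have height at most 22 have generating function $q^8[3][5][8]^2$.

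**Theorem B.** *There is an explicit bijection $c:\Omega\to\mathrm{Box}(\mu)$ with the following properties.*

1. *$\rho(R)=|\mu|-|c(R)|$.*
2. *Each nonempty $\Omega(I)$ is mapped onto $\mathrm{Box}(d)$, where $d$ is the partition in Theorem A, padded with zeros and suitably reordered.*
3. *If $c(R)-c(R')$ is a standard basis vector, then $R'=sR$ for a reflection $s$. Hence $R'$ covers $R$ in $\le_Q$.*

**Theorem C.** *Every sum class $X$ is the set of frames in an explicit ideal $J$ of another positive system. Let $c'$ be the code of Theorem B for that system, and write $c'(X)=\mathrm{Box}(d)$. Then $\rho(R)=|d|+|c'(R)|$ for $R\in X$, and the inverse bijection $\mathrm{Box}(d)\to(X,\le_Q)$ is order-preserving.*

Theorem C gives a bijective proof of the factorization (2). The nonzero $d_i$ are determined by the polynomial, so they agree with those of [GX3].

A product of chains has a symmetric chain decomposition [BTK], so Theorems B and C give the following.

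**Corollary.** *The poset $(\Omega,\le_Q)$, each nonempty $\Omega(I)$, and each sum class have symmetric chain decompositions, and so are strongly Sperner. In type $E_8$, the largest antichain of $\Omega$ has $135$ elements.*

Here 135 is the middle coefficient of (1).

The last theorem does not require frames to exist. Let $\Phi$ be any simply laced root system, and let $\nu$ be a sum of pairwise orthogonal positive roots. Let $X_\nu$ be the set of all orthogonal subsets of $\Phi^+$ with sum $\nu$. Put $U_\nu=\{\gamma\in\Phi:\langle\gamma,\nu\rangle=2\}$ and define
$$\zeta(\gamma)=\#\{\delta\in U_\nu:\gamma\prec\delta\}-\tfrac12\#\{\delta\in U_\nu:\langle\gamma,\delta\rangle=\pm1\},$$
$$\operatorname{cr}(R)=\#\{\gamma\in(U_\nu\cap\Phi^+)\setminus R:\ \beta\not\prec\gamma\text{ for all }\beta\in R\}.$$
In type $A$, the set $R$ is a partial matching and $\operatorname{cr}(R)$ is its number of crossings.

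**Theorem D.** *Let $n_j=\#\{\gamma\in U_\nu\cap\Phi^+:\zeta(\gamma)=j\}$. Then $n_1\ge n_2\ge\cdots$, and if $d$ is the conjugate partition,*
$$\sum_{R\in X_\nu}q^{\operatorname{cr}(R)}=\prod_i[d_i+1].$$

Theorems A and D are cases of Theorem 3.3, whose proof uses no classification. Theorem B uses the classification in one lemma, which is checked by hand on two posets with 14 and 28 elements.

**Related ideas.** For permutations and perfect matchings, these formulas belong to the $q$-rook theory of Garsia–Remmel [GR] and Haglund–Remmel [HR], and I claim no novelty in those cases. The $D_4$ cells used below are the nestings, crossings and alignments of [GX1]. Theorem A has the shape of the Sommers–Tymoczko formula [ST, AHMMS], which counts different objects and uses unshifted heights. Our use of a reflection that preserves an ideal resembles the modular law for Hessenberg functions [AN]. None of these results is needed in the proofs.

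## 2. Boards and cells

In Sections 2 and 3, $\Phi$ may be reducible or empty. A *board* is a pair $(U,\mathcal F)$ of one of the following two kinds, with $\mathcal F\ne\emptyset$.

- **(F)** $U=\Phi^+$, and $\mathcal F$ is the set of frames. Put $\Phi_0=\Phi$.
- **(S)** $U=U_\nu$, and $\mathcal F$ is the set of orthogonal subsets of $\Phi$ with sum $\nu$. Negative roots are allowed here. Put $\Phi_0=\Phi\cap\nu^\perp$.

Let $\Phi_0^+=\Phi_0\cap\Phi^+$. Members of $\mathcal F$ are called *placements*; they are subsets of $U$. Distinct elements of $U$ have inner product $0$ or $\pm1$. The inner product is $1$ exactly when one is $\prec$ the other, and then their difference lies in $\Phi_0$.

For $R\in\mathcal F$ and an ideal $I\subseteq U$, define
$$D(R)=\{\gamma\in U\setminus R:\gamma\not\prec\beta\text{ for all }\beta\in R\},\qquad \ell_I(R)=|D(R)\cap I|,$$
$$\mathcal F(I)=\{R\in\mathcal F:R\subseteq I\},\qquad P(I)=\sum_{R\in\mathcal F(I)}q^{\ell_I(R)}.$$
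Call $I$ *feasible* if $\mathcal F(I)\neq\emptyset$. If $R\subseteq I$, then $U\setminus I\subseteq D(R)$, so
$$|D(R)|=|U\setminus I|+\ell_I(R). \tag{3}$$

### The grade of a root

For $\beta\in U$, let $N_\prec(\beta)=\#\{\gamma\in U:\gamma\prec\beta\}$ and $N(\beta)=\#\{\gamma\in U:\langle\gamma,\beta\rangle=\pm1\}$. The *grade* of $\beta$ is
$$\eta(\beta)=\frac{2N_\prec(\beta)-N(\beta)}4\ \text{ in case (F)},\qquad \eta(\beta)=\frac{2N_\prec(\beta)-N(\beta)}2\ \text{ in case (S)}. \tag{4}$$

**Lemma 2.1.** *In case (F), $\eta(\beta)=\operatorname{ht}\beta-h/2$, where $h$ is the Coxeter number of the component containing $\beta$. In both cases, if $\gamma\prec\beta$ in $U$, then $\eta(\beta)-\eta(\gamma)$ is the height of $\beta-\gamma$ in $\Phi_0$.*

*Proof.* Let $r_0$ be half the sum of $\Phi_0^+$, so that height in $\Phi_0$ is $\langle\cdot,r_0\rangle$.

(F) Consider $2\operatorname{ht}\beta=\sum_{\gamma>0}\langle\gamma,\beta\rangle$. The terms with $\beta\prec\gamma$ cancel the terms equal to $-1$, via $\gamma\mapsto\gamma-\beta$. Hence $N_\prec(\beta)=2\operatorname{ht}\beta-2$.

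On the span of a component of rank $n$, the quadratic form $\sum_{\gamma>0}\langle\gamma,y\rangle^2$ is invariant under the Weyl group. Its trace is $nh$, since the component has $nh/2$ positive roots. So it equals $h\langle y,y\rangle$. Taking $y=\beta$ gives $N(\beta)=2h-4$. Both assertions follow.

(S) We have $\langle\beta,\delta\rangle\in\{0,\pm1\}$ for $\delta\in\Phi_0$. Therefore
$$N_\prec(\beta)=\#\{\delta\in\Phi_0^+:\langle\beta,\delta\rangle=1\}=\langle\beta,r_0\rangle+\tfrac12\sum_{\delta\in\Phi_0^+}\langle\beta,\delta\rangle^2 .$$
So $\eta-\langle\cdot,r_0\rangle$ is invariant under the Weyl group of $\Phi_0$. Now use $\gamma=s_{\beta-\gamma}\beta$. ∎

### Cells

Fix $R\in\mathcal F$ and $\gamma\in U\setminus R$, and let $Q=\{\beta\in R:\langle\beta,\gamma\rangle\ne0\}$. The projection of $\gamma$ to $\operatorname{span}R$ has squared length $|Q|/2$. Thus $|Q|\le4$, with equality exactly when $\gamma\in\operatorname{span}R$.

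In case (F), $|Q|=4$. In case (S), the numbers $\langle\beta,\gamma\rangle$ for $\beta\in Q$ sum to 2, so they are $1,1$ or $1,1,1,-1$.

If $Q=\{\beta_1,\dots,\beta_4\}$, reflecting $\gamma$ in the $\beta_i$ shows that all sixteen vectors $\frac12\sum\pm\beta_i$ are roots. Together with the $\pm\beta_i$, these are all the roots in $\operatorname{span}Q$, and they form a system of type $D_4$.

We define the *cell* $C$ of $R$ containing $\gamma$ as follows.

- **$D_4$ cell**, in case (F). Let $C=\Phi^+\cap\operatorname{span}Q$. Call its simple roots $x,u,v,w$, with $x$ the branch node.
- **Cube**, in case (S) with $|Q|=4$. Put $\Sigma=\sum\beta_i$ and $C=U\cap\operatorname{span}Q=Q\cup\{\frac12\Sigma-\beta_i\}_i$. Let $u,v,w$ be the three positive roots of the form $\frac12\sum\pm\beta_i$ with two minus signs. They are orthogonal, and $C=\{\frac14\Sigma+\frac12(\pm u\pm v\pm w)\}$. Let $x$ be the lowest vertex of this cube.
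- **Square**, in case (S) with $Q=\{\beta_1,\beta_2\}$. The vector $\gamma'=\beta_1+\beta_2-\gamma=-s_{\beta_1}s_{\beta_2}\gamma$ lies in $U$. Let $C=\{\beta_1,\beta_2,\gamma,\gamma'\}$. This is a square whose edges are the orthogonal positive roots $u=\pm(\beta_1-\gamma)$ and $v=\pm(\beta_2-\gamma)$. Let $x$ be its lowest vertex.

Each cell is partitioned into *blocks*, its maximal orthogonal subsets:

| cell | $B_0$ | $B_1$ | $B_2$ |
|---|---|---|---|
| square | $x+u,\ x+v$ | $x+u+v,\ x$ | |
| cube | $x+u+v,\ x+u+w,\ x+v+w,\ x$ | $x+u+v+w,\ x+u,\ x+v,\ x+w$ | |
| $D_4$ | as for the cube | as for the cube | $2x+u+v+w,\ u,\ v,\ w$ |

The set $Q=R\cap C$ is a block, and $C$ is orthogonal to $R\setminus Q$. In case (S), the two blocks have the same sum. So in every case we may *switch* $Q$ for another block of $C$. The result is a placement that again has $C$ as a cell. The sets $C\setminus R$ partition $U\setminus R$. In particular, every element of $U$ lies in some placement.

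For $\gamma\in C$, let $\epsilon_C(\gamma)$ be the sum of its coefficients in the table, minus 2 for a square and minus 3 otherwise. The following facts are read off from the table.

- **(C1)** The maximum of $\epsilon_C$ on $B_j$ is $j$, and every element with $\epsilon_C=j\ge0$ lies in $B_j$. Each positive value is taken at most once. Every element at which $\epsilon_C$ is not maximal on $C$ is $\prec$ an element whose value is larger by one.
- **(C2)** An element $\gamma\in C\setminus B_j$ is $\prec$ some element of $B_j$ if and only if $\epsilon_C(\gamma)<j$.
- **(C3)** For $\gamma\in C\setminus B_0$, count the elements of $B_0$ that are $\prec\gamma$. If $\epsilon_C(\gamma)>0$, there are two in a square and at least three otherwise. If $\epsilon_C(\gamma)<0$, there are none in a square and at most one otherwise.

Counted inside $C$, the pair $(N_\prec,N)$ equals $(\epsilon_C+1,2)$ for a square, $(\epsilon_C+2,4)$ for a cube, and $(2\epsilon_C+4,8)$ for a $D_4$ cell. For $\beta\in R$, each root counted in (4) lies in exactly one cell of $R$, and that cell contains $\beta$. Hence
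$$\eta(\beta)=\sum_{C\ni\beta}\epsilon_C(\beta)\qquad(\beta\in R), \tag{5}$$
where $C$ runs over the cells of $R$. In particular, grades are integers.

### Contraction

The *contraction* of a board by $\beta\in U$ is the board of the same kind in $\Phi/\beta:=\Phi\cap\beta^\perp$, with $\nu$ replaced by $\nu-\beta$ in case (S). Its underlying set is $U\cap\beta^\perp$. Its placements are the sets $R-\beta:=R\setminus\{\beta\}$ with $\beta\in R\in\mathcal F$. The cells of $R-\beta$ are the cells of $R$ that do not contain $\beta$.

If $\beta$ is maximal in an ideal $I$, then $I-\beta$ is an ideal of the original board, and $I/\beta:=I\cap\beta^\perp$ is an ideal of the contraction.

**Lemma 2.2.** *Let $I$ be feasible.*

(a) *Let $C$ be a cell of some $R\in\mathcal F(I)$, and let $m$ be the maximum of $\epsilon_C$ on $I\cap C$. Then $m\ge0$ and $I\cap C=\{\epsilon_C\le m\}$. Any element of $C$ that is maximal in $I$ has $\epsilon_C=m$, and so lies in $B_m$.*

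(b) *If $\beta$ is maximal in $I$, then $I/\beta$ is feasible and $\eta(\beta)\ge0$. If $I-\beta$ is also feasible, then $\eta(\beta)\ge1$.*

(c) *Distinct maximal elements $\beta,\gamma$ of $I$ are orthogonal, and contraction by $\gamma$ does not change the grade of $\beta$.*

*Proof.* (a) The ideal $I$ contains a block of $C$. By (C1) and (C2), it therefore contains $\{\epsilon_C\le0\}$. If $m\geq1$, then by (C1) the unique element with value $m$ lies above all elements with smaller value. The last assertion also follows from (C1).

(b) Take $R\in\mathcal F(I)$. Suppose $\beta\notin R$, and let $C$ be the cell containing $\beta$. By (a), $\beta\in B_m\subseteq I$ and $R\cap C=B_j$ for some $j<m$. Switching to $B_m$ gives a placement in $I$ that contains $\beta$ and has a cell with $\epsilon_C(\beta)=m\ge1$. For any placement in $I$ containing $\beta$, all terms of (5) are nonnegative by (a). This proves all the assertions.

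(c) Take $R\in\mathcal F(I)$ containing $\beta$. If $\gamma\notin R$, then the cell containing $\gamma$ does not contain $\beta$, since otherwise (a) would put both in the same block. So the switch that introduces $\gamma$ keeps $\beta$. We may thus assume $\beta,\gamma\in R$, and in particular they are orthogonal.

A cell containing both has $\epsilon_C(\beta)=\epsilon_C(\gamma)$ by (a). This common value is $0$ by (C1). Hence the terms of (5) lost in the contraction are zero. ∎

**Lemma 2.3.** *Let $\beta$ be maximal in $I$, and let $R\in\mathcal F(I)$. If $\beta\notin R$, then $\ell_I(R)=\ell_{I-\beta}(R)+1$. If $\beta\in R$, then $\ell_I(R)=\ell_{I/\beta}(R-\beta)$. Consequently*
$$P(I)=P(I/\beta)+qP(I-\beta). \tag{6}$$

*Proof.* If $\beta\notin R$, then $\beta\in D(R)$ by maximality.

Suppose $\beta\in R$, and let $\gamma\in I\setminus R$. If $\gamma\perp\beta$, then $\gamma\in D(R)$ if and only if $\gamma\in D(R-\beta)$. Otherwise the cell $C$ containing $\gamma$ contains $\beta$. By Lemma 2.2(a), $R\cap C=B_m$ and $\epsilon_C(\gamma)<m$. So $\gamma\notin D(R)$ by (C2). ∎

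An *isomorphism* of boards is an isometry matching $\Phi$, $\Phi_0^+$, $U$ and $\mathcal F$. It preserves $\prec$ on $U$, and hence preserves $\eta$ and $P$.

**Lemma 2.4.** *Let $I$ be feasible, and suppose that $\beta$ is its only maximal element of positive grade. Then $\langle\beta,\alpha\rangle=1$ for some simple root $\alpha$ of $\Phi_0$. For any such $\alpha$, the root $\beta'=\beta-\alpha$ is maximal in $I-\beta$ and has grade $\eta(\beta)-1$. Moreover, $s_\alpha$ is an isomorphism from the contraction by $\beta$ to the contraction by $\beta'$, and it carries $I/\beta$ onto $(I-\beta)/\beta'$.*

*Proof.* By (4), $N_\prec(\beta)>0$. So $\beta$ is not a simple root of $\Phi_0$, and it has positive inner product with some root of $\Phi_0^+$. This gives $\alpha$. By Lemma 2.1, $\beta'$ has grade $\eta(\beta)-1\ge0$, and no element of $I-\beta$ has larger grade. Hence $\beta'$ is maximal in $I-\beta$.

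We next check that $\langle\gamma,\alpha\rangle\ge0$ for every maximal element $\gamma$ of $I$. This holds for $\gamma=\beta$. Any other such $\gamma$ has grade $0$ and is orthogonal to $\beta$. If $\langle\gamma,\alpha\rangle=-1$, then $\langle\gamma,\beta'\rangle=1$. But $\gamma\prec\beta'$ contradicts maximality, and $\beta'\prec\gamma$ contradicts $\eta(\beta')\ge0$.

The reflection $s=s_\alpha$ permutes $U\setminus\{\alpha\}$ and $\Phi_0^+\setminus\{\alpha\}$. We show by downward induction that $s\gamma\in I$ for all $\gamma\in I\setminus\{\alpha\}$. If $\langle\gamma,\alpha\rangle\ge0$, then $s\gamma=\gamma$ or $s\gamma\prec\gamma$. Otherwise $\gamma$ is not maximal, so $\gamma\prec\gamma_1$ for some $\gamma_1\in I$, and $\gamma_1\ne\alpha$. If $\gamma_1-\gamma=\alpha$, then $s\gamma=\gamma_1$. If not, then $s\gamma\prec s\gamma_1$, and $s\gamma_1\in I$ by induction.

Thus $s$ also permutes $I\setminus\{\alpha\}$. It sends $\beta^\perp$ to $\beta'^\perp$, and neither hyperplane contains $\alpha$. In case (S) it fixes $\nu$. Since $\beta\notin\beta'^\perp$, the last assertion follows. ∎

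## 3. The factorization theorem

**Proposition 3.1.** *If $\beta$ is maximal in an ideal $I$ of a board, then*
$$P(I-\beta)=[\eta(\beta)]\,P(I/\beta),\qquad P(I)=[\eta(\beta)+1]\,P(I/\beta).$$

*Proof.* The second identity follows from the first and (6). We prove the first by induction on $|I|$, over all boards at once. If $I$ is infeasible, both sides vanish. If $I$ is feasible and $\eta(\beta)=0$, both sides vanish by Lemma 2.2(b). So assume that $I$ is feasible and $\eta(\beta)\ge1$.

Suppose $I$ has another maximal element $\gamma$. By Lemma 2.2(c), $\beta$ is maximal in both $I/\gamma$ and $I-\gamma$, with the same grade in each. By (6), induction, and (6) again,
$$\begin{aligned}P(I-\beta)&=P\big((I/\gamma)-\beta\big)+qP\big((I-\gamma)-\beta\big)\\&=[\eta(\beta)]\Big(P\big((I/\gamma)/\beta\big)+qP\big((I-\gamma)/\beta\big)\Big)=[\eta(\beta)]\,P(I/\beta).\end{aligned}$$

Otherwise Lemma 2.4 applies. Induction, applied to $I-\beta$ and $\beta'$, gives
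$$P(I-\beta)=[\eta(\beta')+1]\,P\big((I-\beta)/\beta'\big)=[\eta(\beta)]\,P(I/\beta).\qquad∎$$

Call a placement *low* if it meets each of its cells in the block $B_0$.

**Lemma 3.2.** *If $R$ is low, then $U\setminus D(R)$ is an ideal.*

*Proof.* Suppose that $\gamma\in D(R)$ and $\gamma\prec\gamma_1$ with $\gamma_1\in U\setminus D(R)$. Then $\gamma_1\notin R$, so $\gamma_1\prec\beta$ for some $\beta\in R$. Put $\delta_1=\gamma_1-\gamma$ and $\delta_2=\beta-\gamma_1$.

Since $\gamma\not\prec\beta$, the sum $\delta_1+\delta_2$ is not a root. Thus $\langle\beta,\delta_1\rangle=1+\langle\delta_1,\delta_2\rangle\ge1$. The vector $\gamma_2:=\beta-\delta_1=\gamma+\delta_2$ is nonzero, because $U$ is disjoint from $-\Phi_0^+$. So $\gamma_2$ is a root in $U$. We now have
$$\gamma\prec\gamma_i\prec\beta\quad(i=1,2),\qquad\gamma_1+\gamma_2=\gamma+\beta,$$
and neither $\gamma_i$ lies in $R\cup D(R)$.

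For $\xi\in U$, put $L(\xi)=\{b\in R:b\prec\xi\}$. Let $b\in L(\gamma)$. Then $b\neq\beta$, so $\langle b,\gamma_1\rangle+\langle b,\gamma_2\rangle=1$. Hence $\langle b,\gamma_i\rangle=1$ for some $i$, and $b\prec\gamma_i$ because $b\prec\gamma\prec\gamma_i$. Therefore $L(\gamma)\subseteq L(\gamma_1)\cup L(\gamma_2)$.

By (C2) and (C3), $|L(\gamma)|\ge2$ and $|L(\gamma_i)|\le1$. So $L(\gamma)=\{b_1,b_2\}$ with $L(\gamma_i)=\{b_i\}$. By (C3) again, the cell of $\gamma$ is a square and the cell of $\gamma_1$ is not. Thus $\gamma$ is orthogonal to $R\setminus\{b_1,b_2\}$, and $\gamma_1\in\operatorname{span}R$. It follows that
$$1=\langle\gamma,\gamma_1\rangle=\tfrac12\big(\langle b_1,\gamma_1\rangle+\langle b_2,\gamma_1\rangle\big).$$
This forces $b_2\in L(\gamma_1)$, a contradiction. ∎

Put $I_0=\{\gamma\in U:\eta(\gamma)\le0\}$ and $T=U\setminus I_0$. By Lemma 2.1, $I_0$ is an ideal.

**Theorem 3.3.** *An ideal $I$ of a board is feasible if and only if $I\supseteq I_0$. In that case the numbers $n_j=\#\{\gamma\in I:\eta(\gamma)=j\}$, for $j\ge1$, form a partition. If $d$ is its conjugate, then*
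$$P(I)=\prod_{\gamma\in I\cap T}\frac{[\eta(\gamma)+1]}{[\eta(\gamma)]}=\prod_i[d_i+1].$$

*Proof.* One can pass from any ideal to any smaller ideal by deleting maximal elements one at a time. By Proposition 3.1 and Lemma 2.2(b), deleting $\beta$ from a feasible ideal preserves feasibility exactly when $\eta(\beta)\ge1$. It then multiplies $P$ by $[\eta(\beta)]/[\eta(\beta)+1]$. Since $U$ is feasible, this proves the criterion. It also proves the first formula up to the factor $P(I_0)$.

To compute $P(I_0)$, choose $R_0\in\mathcal F(I_0)$ minimizing $\sum_{\beta\in R_0}5^{\eta(\beta)}$. Suppose $R_0$ meets one of its cells in $B_j$ with $j\ge1$. The at most four elements of $B_0$ all lie strictly below one element of $B_j$, by (C1). So switching to $B_0$ stays in $I_0$ and decreases the sum, which is impossible. Hence $R_0$ is low.

By Lemma 3.2, $U\setminus D(R_0)$ is an ideal. It contains $R_0$, so it is feasible and contains $I_0$. Together with (3), this gives
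$$\ell_{I_0}(R_0)=0,\qquad D(R_0)=T. \tag{7}$$

We claim that $P(I)=1$ whenever $I$ contains a low placement $R$ with $\ell_I(R)=0$. This is clear for $I=\emptyset$. Otherwise let $\beta$ be maximal in $I$. Then $\beta\in R$ by Lemma 2.3, and $\eta(\beta)=0$ by (5) and Lemma 2.2(b). So $P(I)=P(I/\beta)$. The placement $R-\beta$ is low and has $\ell_{I/\beta}(R-\beta)=0$, so the claim follows by induction. In particular, $P(I_0)=1$.

We have shown that $P(I)=\prod_{j\ge1}[j+1]^{n_j-n_{j+1}}$. Iterating the second identity of Proposition 3.1 shows that $P(I)$ is a product of $q$-integers. The polynomials $[2],[3],\dots$ are multiplicatively independent, since a primitive $m$th root of unity is a zero of $[m]$ and of no earlier one. Hence $n_j\ge n_{j+1}$, and the second formula follows. ∎

**Proof of Theorem A.** Apply Theorem 3.3 in case (F), and use Lemma 2.1 and (3). ∎

**Proof of Theorem D.** Take the board (S) for $\nu$, using the positive system $-\Phi^+$. This reverses $\prec$. Then $I=U_\nu\cap\Phi^+$ is an ideal, with $\mathcal F(I)=X_\nu$, $\eta=\zeta$ and $\ell_I=\operatorname{cr}$. Apply Theorem 3.3. ∎

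## 4. The Lehmer code

In this section all boards are of kind (F). The system $\Phi$ is a sum of copies of $A_1$ and at most one component of type $D_{2k}$ $(k\geq2)$, $E_7$ or $E_8$. The $A_1$ components do not meet $T$. This class is closed under contraction by elements of $T$:
$$E_8\to E_7\to D_6,\qquad D_{2k}\to D_{2k-2}+A_1\ \ (k\ge3),\qquad D_4\to3A_1 .$$
In $T$, a root $\beta$ covers $\gamma$, written $\beta\gtrdot\gamma$, exactly when $\eta(\beta)=\eta(\gamma)+1$ and $\langle\beta,\gamma\rangle=1$.

### Rows

We partition $T$ into $\kappa$ saturated chains, called *rows*. Row $r$ has one element of each grade $1,\dots,\mu_r$. Its element of grade $j$ has *label* $(r,j)$.

**Type $D_{2k}$.** In the usual coordinates, $T=\{e_a+e_b:a<b,\ a+b\le2k\}$, and the grade is $2k+1-a-b$. Put $e_a+e_b$ in row $\lceil(b-a)/2\rceil$.

**Types $E_8$ and $E_7$.** We use Chevalley's coordinates, as in [GX3]. Let $e_1,\dots,e_9$ satisfy $\sum e_i=0$ and $\langle e_i,e_j\rangle=\delta_{ij}-\frac19$. Put $p_{ijk}=-m_{ijk}=e_i+e_j+e_k$ and $m_{i9}=e_9-e_i$. With $i<j<k\le8$ where these indices occur, the positive roots of $E_8$ are
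$$e_i-e_j,\quad m_{ijk},\quad p_{ij9},\quad m_{i9}\ (i\le 8),$$
of heights $j-i$, $\ i+j+k-5$, $\ 26-i-j$ and $21+i$. The system $E_7$ is the standard parabolic subsystem orthogonal to $m_{89}$. The rows, listed from top to bottom, are:

| row | $E_8$ | $E_7$ |
|---|---|---|
| 1 | $m_{89},m_{79},\dots,m_{39},\ p_{129},p_{139},\dots,p_{189},\ p_{289}$ | $p_{189},p_{289},\dots,p_{789},\ m_{456}$ |
| 2 | $m_{29},m_{19},\ p_{239},p_{249},\dots,p_{279},\ p_{379}$ | $m_{567},m_{467},m_{457},m_{357}$ |
| 3 | $p_{349},p_{359},p_{369},p_{469}$ | $m_{367},m_{267}$ |
| 4 | $p_{459},m_{678}$ | |

In types $D_6$, $E_7$ and $E_8$, the covers between different rows are $(r+1,2)\gtrdot(r,1)$ for $r<\kappa$, together with the following.

- $D_6$: $(1,3)\gtrdot(2,2)$.
- $E_7$: $(1,j)\gtrdot(2,j-1)$ for $j=3,4,5$; and $(2,3)\gtrdot(3,2)$.
- $E_8$: $(1,j)\gtrdot(2,j-1)$ for $j=3,4,5,6,7,9$; $\ (2,j)\gtrdot(3,j-1)$ for $j=3,4,5$; $\ (3,3)\gtrdot(4,2)$; and $(2,8)\gtrdot(1,7)$.

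Diagram automorphisms fix $T$ pointwise. Indeed, $T$ is a chain in type $D_4$, the coordinate $e_{2k}$ does not occur in $T$ in type $D_{2k}$, and $E_7,E_8$ have no nontrivial diagram automorphisms. So labels are well defined on every board in our class, and isomorphisms preserve them.

**Lemma 4.1.** *Let $\beta,\gamma\in T$ be incomparable, with $\beta$ in row $i$ and $\gamma=(r,j)$. Then $\gamma\in T(\Phi/\beta)$. Its label there is $(r,j)$ if $r<i$, and $(r-1,j)$ if $r>i$.*

*Proof.* Apply Lemma 2.2(c) to the ideal generated by $I_0$, $\beta$ and $\gamma$. This shows that $\gamma\perp\beta$ and that $\gamma$ has grade $j$ in $\Phi/\beta$. It remains to find its row.

In type $D_{2k}$, incomparable roots have strictly nested index pairs. Write $\gamma=e_a+e_b$. If the indices of $\beta$ lie between $a$ and $b$, then $i<r$, and deleting them lowers $b-a$ by 2. If they lie outside, then $i>r$, and $b-a$ is unchanged. This proves the lemma in type $D$.

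In types $E_7$ and $E_8$, let $T'$ be the labelled poset of type $D_6$ or $E_7$, respectively. Let $\operatorname{Inc}(\beta)$ be the set of elements of $T$ incomparable with $\beta$. Let $\phi_\beta(\gamma)$ be the actual label of $\gamma$ in $\Phi/\beta$, and let $\psi_\beta(\gamma)$ be the asserted one. The map $\phi_\beta:\operatorname{Inc}(\beta)\to T'$ is an *embedding*: it is injective, and it preserves grades, covers and non-covers.

*Step 1: large grades.* Suppose $j\ge3$ in type $E_7$, or $j\ge5$ in type $E_8$. The only possible label of grade $j$ in $T'$ is $(1,j)$. Either $r=1$, or $r=2$ and $\gamma$ lies above all later rows, so that $i=1$. In both cases $\psi_\beta(\gamma)=(1,j)$.

*Step 2: $\beta=(1,2)$ or $\beta=(\kappa,1)$.* The set $\operatorname{Inc}(1,2)$ consists of rows $2,\dots,\kappa$, with $(2,8)$ omitted in type $E_8$. Also
$$\operatorname{Inc}(\kappa,1)=\{(r,j):r<\kappa,\ r+j\le\kappa+1\}.$$
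The lists of covers show that $\psi_\beta$ is an embedding in both cases. Its image reaches grade at least 3 and contains every element of $T'$ whose grade is below the largest grade in the image.

Grades 1 and 2 of $T'$ form the path $(1,2),(1,1),(2,2),(2,1),\dots$ in the Hasse diagram. This path has no nontrivial grade-preserving automorphism, so $\phi_\beta=\psi_\beta$ in grades 1 and 2. Each element of $T'$ of grade at least 3 is determined by the elements it covers. Hence $\phi_\beta=\psi_\beta$ by induction on the grade.

*Step 3: moving $\beta$.* Suppose $\beta\gtrdot\beta'$, with both in $\operatorname{Inc}(\gamma)$. The simple reflection $s_{\beta-\beta'}$ fixes $\gamma$ and maps $\Phi^+\cap\beta^\perp$ onto $\Phi^+\cap\beta'^\perp$. So $\phi_\beta(\gamma)=\phi_{\beta'}(\gamma)$. Also $\psi_\beta(\gamma)=\psi_{\beta'}(\gamma)$, because the rows of $\beta$ and $\beta'$ differ by at most one and neither equals $r$.

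The lemma therefore holds whenever the connected component of $\beta$ in the Hasse diagram of $\operatorname{Inc}(\gamma)$ contains $(1,2)$ or $(\kappa,1)$. We check this for the grades left by Step 1.

In type $E_7$, the set $\operatorname{Inc}(1,2)$ is connected and contains $(3,1)$, and $\operatorname{Inc}(3,1)$ is connected and contains $(1,2)$. The other four sets are
$$\operatorname{Inc}(1,1)=\{(2,1),(3,2),(3,1)\},\qquad \operatorname{Inc}(2,2)=\{(1,2)\}\sqcup\{(3,2),(3,1)\},$$
$$\operatorname{Inc}(2,1)=\{(1,2),(1,1)\}\sqcup\{(3,1)\},\qquad\operatorname{Inc}(3,2)=\{(1,3),(1,2),(1,1),(2,2)\}.$$
Every component contains $(1,2)$ or $(3,1)$.

In type $E_8$, abbreviate $p_{ab9}$ to $ab$, so that $(1,2)=18$ and $(4,1)=m_{678}$. Two pairs are incomparable exactly when they are strictly nested. The pair $ab$ is incomparable with $m_{19}$ exactly when $a=1$, and with $m_{678}$ exactly when $b\ge6$. There are no other incomparabilities involving an element of grade at most 4.

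If $\gamma=m_{678}$, then $\operatorname{Inc}(\gamma)$ is connected and contains $18$. If $\gamma=ab$, the pairs enclosing $ab$ are connected to $18$. When $b\ge6$, the rest of $\operatorname{Inc}(\gamma)$ is connected to $m_{678}$. When $b\le5$, we have $\gamma\in\{25,34,35,45\}$, and the rest is empty except for $\gamma=25$ and $\beta=34$.

In that last case, $\operatorname{Inc}(\beta)$ contains both $16=(1,4)$ and $25=(2,4)$. We have already shown that $\phi_\beta(16)=(1,4)$. Injectivity forces $\phi_\beta(25)=(2,4)$, as asserted. ∎

For a feasible ideal $I$, let $d(I)$ be the vector whose $r$th entry counts the elements of $I$ in row $r$. These elements have grades $1,\dots,d(I)_r$. So $d(I)$ is a rearrangement of the partition in Theorem A, padded with zeros.

For $\beta=(i,j)\in T$ and a vector $y$ of length $\kappa-1$, let $\beta*y$ be obtained by inserting $j$ into $y$ as the $i$th entry. Let $\mathbf 1_i$ be the $i$th standard basis vector.

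**Lemma 4.2.** *If $I$ is feasible and $\beta\in T$ is maximal in $I$, then $d(I)=\beta*d(I/\beta)$.*

*Proof.* Use induction on $|I|$, and let $\beta=(i,j)$. Suppose $I$ has another maximal element $\gamma\in T$. By Lemma 4.1, deleting $\gamma$ lowers both sides by the same basis vector, so we are done by induction.

Now suppose there is no such $\gamma$. If $j=1$, then $I\cap T=\{\beta\}$ and $P(I)=[2]$. Thus $P(I/\beta)=1$, so $d(I/\beta)=0$, as required. If $j\ge2$, apply Lemma 2.4 with $\beta'=(i,j-1)$. By induction,
$$d(I)=d(I-\beta)+\mathbf 1_i=\beta'*d\big((I-\beta)/\beta'\big)+\mathbf 1_i=\beta*d(I/\beta).\qquad∎$$

### Definition of the code

If $R\cap T=\emptyset$, put $c(R)=0$. Otherwise choose a maximal element $\beta$ of $R\cap T$ in the root order, and put
$$c(R)=\beta*c(R-\beta), \tag{8}$$
where $c(R-\beta)$ is computed in $\Phi/\beta$.

The choice of $\beta$ does not matter, by induction on the rank. Indeed, let $\gamma$ be another maximal element of $R\cap T$. It is maximal in $R$, since $T$ is an upper set. By Lemma 4.1, it is therefore an allowed choice for $R-\beta$. The same lemma shows that removing $\beta$ and $\gamma$ in either order gives the same vector. That vector has $\eta(\beta)$ and $\eta(\gamma)$ in the positions given by their rows, and $c(R-\beta-\gamma)$ in the remaining positions.

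The code is preserved by isomorphisms, because labels are.

**Proof of Theorem B.** We first show, by induction on $|I|$, that for every feasible $I$,
$$c:\Omega(I)\to\mathrm{Box}(d(I))\text{ is a bijection, and }\ \ell_I(R)=|d(I)|-|c(R)|. \tag{9}$$
For $I=I_0$, this follows from $P(I_0)=1$. Otherwise let $\beta=(i,j)\in T$ be maximal in $I$.

By induction, the frames in $I$ not containing $\beta$ map bijectively onto $\mathrm{Box}(d(I)-\mathbf 1_i)$. By (8), induction and Lemma 4.2, those containing $\beta$ map bijectively onto the remaining face of $\mathrm{Box}(d(I))$, where the $i$th coordinate is $j$. In both cases the formula for $\ell_I$ follows from Lemma 2.3. This proves (9), and hence parts 1 and 2.

We prove part 3 by induction on the rank. Suppose $c(R')=c(R)-\mathbf 1_i$. Let $I$ be the ideal generated by $R$. Its maximal elements lie in $R$, and $R'\subseteq I$ by (9).

Suppose $I$ has a maximal element $\beta=(r,j)\in T$ with $r\ne i$. Then $c(R')_r=c(R)_r=j$. By (9), $R'\not\subseteq I-\beta$, so $\beta\in R'$. By (8), $c(R-\beta)-c(R'-\beta)$ is a standard basis vector. By induction, a reflection of $\Phi/\beta$ takes $R-\beta$ to $R'-\beta$. It fixes $\beta$, so it takes $R$ to $R'$.

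Otherwise, since $c(R)\ne0$ and rows are chains, $I$ has exactly one maximal element in $T$, say $\beta=(i,j)$. Apply Lemma 2.4, choosing $\beta'=(i,j-1)$ if $j\ge2$. Then $s_\alpha R$ is a frame in $I-\beta$ containing $\beta'$.

- If $j=1$, then $I-\beta=I_0$ and $c(R)=\mathbf 1_i$. So $c(s_\alpha R)=0=c(R')$.
- If $j\ge2$, then $c(s_\alpha R)=\beta'*c(s_\alpha(R-\beta))=\beta'*c(R-\beta)=c(R')$.

In either case $R'=s_\alpha R$, since $c$ is injective. By part 1, $\rho(R')=\rho(R)+1$, so $R'$ covers $R$. ∎

## 5. Sum classes

**Proof of Theorem C.** Let $X$ be the class of frames with sum $\nu$, and let $n$ be the rank. Expanding a root $\alpha$ in a frame of $X$ shows that $\langle\alpha,\nu\rangle\in\{0,\pm2,\pm4\}$. Put
$$Z=(-\Phi^+)\cap\nu^\perp,\qquad\Psi^+=Z\cup\{\alpha\in\Phi:\langle\alpha,\nu\rangle>0\},\qquad J=Z\cup(U_\nu\cap\Phi^+).$$
Then $\Psi^+$ is a positive system.

The set $J$ is an ideal of $\Psi^+$. To see this, suppose $\beta\in J$ and $\gamma,\beta-\gamma\in\Psi^+$. Either $\gamma\in Z$, or $\beta,\gamma\in U_\nu$ and $\beta-\gamma\in Z$. In the second case $\gamma\in\Phi^+$. So $\gamma\in J$ in both cases.

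Every member of $X$ is a frame in $J$. Conversely, a $\Psi^+$-frame $R\subseteq J$ satisfies
$$2n=\langle\nu,\nu\rangle=\tfrac12\sum_{\beta\in R}\langle\beta,\nu\rangle^2 .$$
This forces $\langle\beta,\nu\rangle=2$ for every $\beta\in R$. Hence $R\subseteq\Phi^+$ and $\nu=\sum_{\beta\in R}\beta$. So $X$ is exactly the set of $\Psi^+$-frames in $J$.

We now compare $\rho$ with the level $\rho'$ defined by $\Psi^+$. Let $R\in X$. Each $\Phi^+$-cell $C$ of $R$ corresponds to the $\Psi^+$-cell $C'=(C\cup-C)\cap\Psi^+$. The projection of $\nu$ to their span is the sum of $R\cap C$. Writing $t=2x+u+v+w$, we obtain the following table.

| block of $R$ in $C$ | its sum | simple roots of $C'$ | block of $R$ in $C'$ | $C'\setminus J$ |
|---|---|---|---|---|
| $B_0$ | $2t$ | $t-x;\ -u,-v,-w$ | $B_1$ | $\{t\}$ |
| $B_1$ | $2t$ | $t-x;\ -u,-v,-w$ | $B_0$ | $\{t\}$ |
| $B_2$ | $2(t-x)$ | $t;\ -x-u,-x-v,-x-w$ | $B_0$ | $\{t-x,-x\}$ |

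By (C2), a cell that meets $R$ in $B_j$ contributes $2-j$ to the level. So in every line of the table, the cell contributes 4 to $\rho(R)+\rho'(R)+|\Psi^+\setminus J|$.

Every frame has $f=(|\Phi^+|-n)/8$ cells. Applying (7) to the low frame $R_0$ gives $2f=|T|=|\mu|$. Therefore
$$\rho(R)+\rho'(R)+|\Psi^+\setminus J|=2|\mu| .$$
Let $d=d(J)$. Then $|\Psi^+\setminus J|=|\mu|-|d|$, and Theorem B gives $\rho'(R)=|\mu|-|c'(R)|$. Hence
$$\rho(R)=|d|+|c'(R)| .$$

Finally, by Theorem B, two members of $X$ whose codes differ by a standard basis vector are related by a reflection. By the last formula, the one with the larger code has level larger by one, so it covers the other in $\le_Q$. Thus $\mathrm{Box}(d)\to X$ is order-preserving. ∎
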